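\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\x}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}[1]{\mathds{1}_{#1}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\z}[1]{\mathbf{0}^{#1}}
\DeclareMathOperator{\sinhc}{sinhc}

\title{A short proof of the high-genus expansion of \\ Weil--Petersson volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Anantharaman and Monk proved that the Weil--Petersson volume $V_{g,n}(x_1,\ldots,x_n)$ has an expansion to every
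  order as $g \to \infty$, valid for all boundary lengths. We give a short proof of their theorem. It estimates a single
  quantity, the distance from the coefficients of the volume polynomial to a fixed finite-dimensional space, and shows
  that each application of Mirzakhani's recursion gains a factor $1/g$. Besides the recursion, we only use Mirzakhani's
  two first-order estimates on ratios of volumes with cusps.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Definitions and notations}

For integers $g \geq 0$, $n \geq 1$ with $2g-2+n>0$ and $\x \in \R_{\geq 0}^n$, let $V_{g,n}(\x)$ be the
Weil--Petersson volume of the moduli space of hyperbolic surfaces of genus $g$ with $n$ labelled geodesic boundaries of
lengths $x_1, \ldots, x_n$. A boundary of length zero is a cusp. Mirzakhani \cite{Mir07} showed that
\begin{equation}
  \label{e:poly}
  V_{g,n}(\x) = \sum_{\alpha \in \N_0^n} c_{g,n}(\alpha) \prod_{i=1}^n \frac{(x_i/2)^{2\alpha_i}}{(2\alpha_i+1)!},
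\end{equation}
where the function $c_{g,n}$ is symmetric and vanishes when $\alpha_1+\ldots+\alpha_n > 3g-3+n$. We put
$V_{g,n} := V_{g,n}(\z{n}) = c_{g,n}(\z{n})$.

Throughout, $\N_0 = \{0,1,2,\ldots\}$, and $|\cdot|$, $|\cdot|_\infty$ are the $\ell^1$ and $\ell^\infty$ norms. We write
$\jap{\x} = (1+|\x|^2)^{1/2}$ and $\sinhc y = \sinh(y)/y$, with $\sinhc 0 = 1$. The constant in $\cO_p(\cdot)$ depends
only on $p$.

\subsection{The asymptotic expansion}

\paragraph{State of the art}

Mirzakhani and Zograf \cite{MZ15} expanded $V_{g,n}$ and $c_{g,n}(\alpha)/V_{g,n}$ in powers of $1/g$, and sketched a
proof that the terms of the second expansion are polynomial in $\alpha$ up to boundary effects \cite[Lemma 4.8]{MZ15}.
The leading term of $V_{g,n}(\x)/V_{g,n}$ is due to Mirzakhani and Petri \cite{MP19}. Anantharaman and Monk \cite{AM22}
obtained all orders, a result that enters their work on the spectral gap of random surfaces (see \cite{Mon26}). Hide,
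Macera and Thomas \cite{HMT25} later made the dependence of the remainder on $n$ and on the order effective. Guillermit
\cite{Gui26} found the optimal power of the lengths in the remainder, degree bounds linear in the order, and the leading
coefficients.

\paragraph{Statement of the main result}

We prove \cite[Theorem 1.1]{AM22} in the following form.

\begin{thm}
  \label{thm:main}
  Let $g, N \geq 0$ and $n \geq 1$ be integers with $2g-2+n>0$. There are polynomials $P_{g,n}^{(N,I_\pm)}$, even in each
  variable and indexed by the pairs of disjoint sets $I_+, I_- \subseteq \{1, \ldots, n\}$, such that for all
  $\x \in \R_{\geq 0}^n$,
  \begin{equation}
    \label{e:main}
    \frac{V_{g,n}(\x)}{V_{g,n}} = F_{g,n}^{(N)}(\x)
    + \cO_{n,N}\left(\frac{\jap{\x}^{2N+1}}{\jap{g}^{N+1}} \, e^{|\x|/2}\right),
  \end{equation}
  where
  \begin{equation}
    \label{e:form}
    F_{g,n}^{(N)}(\x) = \sum_{I_+ \sqcup I_- \subseteq \{1, \ldots, n\}} P_{g,n}^{(N,I_\pm)}(\x)
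    \prod_{i \in I_+} \cosh \frac{x_i}{2} \prod_{i \in I_-} \sinhc \frac{x_i}{2}.
  \end{equation}
  Each $P_{g,n}^{(N,I_\pm)}$ has total degree at most $4N$, and degree at most $2N$ in the variables
  $(x_i)_{i \in I_+ \cup I_-}$. Its coefficients are linear combinations, independent of $g$, of the numbers
  $c_{g,n}(\alpha)/V_{g,n}$ with $|\alpha|_\infty \leq 4N+1$.
\end{thm}

In \cite{AM22} the power of $\jap{\x}$ is $3N+1$, and the bounds $4N$ and $4N+1$ are replaced by constants growing like
$2^N$. Improvements of this kind are already in \cite{Gui26}; the contribution of this article is the proof. We do not
recover the control of the implied constants given in \cite{HMT25,Gui26}.

\paragraph{Coefficient estimate and sketch of the proof}

For an integer $w$, let $\cP_w$ be the finite-dimensional space of functions $\N_0^n \to \R$ spanned by the
\emph{generators}
\begin{equation}
  \label{e:gen}
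  \alpha \mapsto \prod_{i \in I} \alpha_i^{k_i} \prod_{i \notin I} \1{\alpha_i = k_i},
  \qquad I \subseteq \{1, \ldots, n\}, \quad \mathbf{k} \in \N_0^n, \quad |\mathbf{k}| \leq w.
\end{equation}
Here $0^0=1$, and $\cP_w = \{0\}$ if $w<0$. The number of variables will be clear from the context. For integers
$p, N \geq 0$ and $f : \N_0^n \to \R$, set
\begin{equation*}
  \|f\|_p := \sup_{\alpha} \frac{|f(\alpha)|}{(1+|\alpha|)^p},
  \qquad
  d_N(f) := \inf_{q \in \cP_{2N-2}} \|f-q\|_{2N}.
\end{equation*}
Thus $d_N$ is a seminorm on the functions with $\|f\|_{2N} < \infty$, and $d_N(f) \leq d_0(f) = \sup |f|$.

\begin{thm}
  \label{thm:coeff}
  For all integers $g, N \geq 0$ and $n \geq 1$ with $2g-2+n>0$,
  \begin{equation*}
    d_N(c_{g,n}) = \cO_{n,N}\left(\frac{V_{g,n}}{\jap{g}^N}\right).
  \end{equation*}
\end{thm}

Mirzakhani's recursion involves a kernel $u_i$ which tends to $1$ exponentially fast. Replacing $u_i$ by $u_i-1$ only
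changes the recursion by a term independent of $\alpha_1$. After this replacement, the recursion is given by linear
operators which act on all functions of polynomial growth and map $\cP_w$ to $\cP_{w+2}$. Hence $d_{N+1}(c_{g,n})$ is
bounded by $d_N$ of the coefficients of smaller surfaces, whose volumes are $\cO_n(V_{g,n}/g)$. This gives
Theorem~\ref{thm:coeff} by induction. Theorem~\ref{thm:main} follows by interpolating $c_{g,n}$ by an element of
$\cP_{2N}$ and summing the series \eqref{e:poly}.

\paragraph{Expansion in negative powers of $g$}

As in \cite{AM22}, one can insert in Theorem~\ref{thm:main} the expansion of \cite{MZ15} at fixed $\alpha$. That
expansion is used only for the next statement.

\begin{cor}
  \label{cor:powers}
  For $n \geq 1$, there is a unique sequence of functions $(f_n^{(k)})_{k \geq 0}$ such that for all $N \geq 0$,
  $g \geq 1$ and $\x \in \R_{\geq 0}^n$,
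  \begin{equation*}
    \frac{V_{g,n}(\x)}{V_{g,n}} = \sum_{k=0}^N \frac{f_n^{(k)}(\x)}{g^k}
    + \cO_{n,N}\left(\frac{\jap{\x}^{2N+1}}{g^{N+1}} \, e^{|\x|/2}\right).
  \end{equation*}
  Each $f_n^{(k)}$ has the form \eqref{e:form}, with even polynomials of degree at most $4k$.
\end{cor}

\subsection{Relation to earlier proofs}

The proof in \cite{AM22} bounds the mixed discrete derivatives of $c_{g,n}$ of every order. This requires a formula for
iterated differences of a convolution, a weighted bound on sums of products of volumes, and a case analysis of how the
derivatives are shared between the two sides of a separating pair of pants. Two discrete Taylor formulas then recover
$c_{g,n}$. The proofs in \cite{MZ15,HMT25,Gui26} instead carry a series in $1/g$ through the recursion term by term,
and so need the ratios of volumes to every order. Estimating $d_N$ avoids both tasks. The approximating function may
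depend on $g$ in any way and is never computed. Its linear dependence on finitely many $c_{g,n}(\alpha)$ is obtained at
the end, by linear algebra.

Several ideas are borrowed. The induction on the order through Mirzakhani's recursion, and the sorting of separating
terms by the size of the smaller piece, come from \cite{MZ15}. The spaces $\cP_w$ are variants of the ultimately
polynomial functions of \cite[Section 5]{AM22} and of the partial polynomials of \cite{Gui26}. That the recursion
preserves functions of this type is also the mechanism of \cite{MZ15,Gui26}. The telescoping sum in
Lemma~\ref{lem:step} and the polynomials $p_j$ in Lemma~\ref{lem:sum} are taken from \cite{AM22}.
Lemma~\ref{lem:bulk} is a crude form of an estimate in \cite[Section 3]{MZ15}, and Lemma~\ref{lem:interp} is an instance
of Lebesgue's lemma in approximation theory. All these lemmas are proved below.

\subsection{Organisation of the paper}

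Section~\ref{s:prelim} states the two results of Mirzakhani on which the proof rests. Theorem~\ref{thm:coeff} is proved
in Section~\ref{s:coeff}, and Theorem~\ref{thm:main} and its corollary in Section~\ref{s:main}.

\section{Preliminaries: the topological recursion and ratios of volumes}
\label{s:prelim}

\subsection{Mirzakhani's recursion}

Define $u_i := 0$ for $i<0$, $u_0 := 1/2$, and
$u_i := (1-2^{1-2i})\zeta(2i) = 1 - 4^{-i} + 9^{-i} - \ldots$ for $i \geq 1$. The alternating series gives
\begin{equation}
  \label{e:u}
  4^{-i-1} \leq 1-u_i \leq 4^{-i} \qquad (i \geq 0).
\end{equation}
In particular, $(u_i)_{i \in \Z}$ is non-negative and non-decreasing.

A \emph{splitting} of $(g,n)$ is a tuple $\iota = (g_1,I,g_2,J)$ with $g_1+g_2=g$ and $I \sqcup J = \{2, \ldots, n\}$,
such that $g_i \geq 0$ and $\chi_i := 2g_i-2+n_i \geq 1$ for $i=1,2$, where $n_1 := |I|+1$ and $n_2 := |J|+1$. Note that
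$n_1+n_2=n+1$. We define two functions of $n+1$ variables by
\begin{equation*}
  c_\iota(k,l,\alpha_2, \ldots, \alpha_n) := c_{g_1,n_1}(k,\alpha_I) \, c_{g_2,n_2}(l,\alpha_J),
  \qquad
  G_{g,n} := c_{g-1,n+1} + \sum_\iota c_\iota,
\end{equation*}
where $\alpha_I = (\alpha_i)_{i \in I}$, the sum runs over all splittings, and $c_{-1,n+1}=0$.

\begin{thm}[{\cite{Mir07}; see \cite[Section 2]{MZ15} for this form}]
  \label{thm:rec}
  If $n \geq 1$ and $2g-2+n \geq 2$, then for all $\alpha \in \N_0^n$,
  \begin{equation}
    \label{e:rec}
    \begin{split}
      c_{g,n}(\alpha) = {} & 8 \sum_{j=2}^n (2\alpha_j+1) \sum_{l \geq 0} u_{l-(\alpha_1+\alpha_j-1)} \,
      c_{g,n-1}(l,\alpha_2, \ldots, \hat{\alpha}_j, \ldots, \alpha_n) \\
      & + 16 \sum_{k,l \geq 0} u_{k+l-(\alpha_1-2)} \, G_{g,n}(k,l,\alpha_2, \ldots, \alpha_n),
    \end{split}
  \end{equation}
  where the hat marks an omitted variable. The initial values are $V_{0,3}(\x)=1$ and
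  $V_{1,1}(x) = (4\pi^2+x^2)/48$.\footnote{This is the orbifold normalisation of $V_{1,1}$. The other common one is twice
    as large, which does not affect the ratios in Theorem~\ref{thm:main}.}
\end{thm}

By induction on $2g-2+n$, the coefficients are non-negative. The right-hand side of \eqref{e:rec} is then
non-increasing in $\alpha_1$, and so are $c_{0,3}$ and $c_{1,1} = (\pi^2/12, 1/2, 0, \ldots)$. By symmetry, we get the
well-known bound
\begin{equation}
  \label{e:sup}
  0 \leq c_{g,n}(\alpha) \leq V_{g,n}.
\end{equation}

\subsection{Ratios of volumes}

\begin{thm}[{\cite[Theorem 3.5]{Mir13}}]
  \label{thm:ratio}
  For fixed $n$, as $g \to \infty$,
  \begin{equation*}
    \frac{V_{g,n+1}}{8\pi^2 g \, V_{g,n}} = 1 + \cO_n\left(\frac 1g\right),
    \qquad
    \frac{V_{g-1,n+2}}{V_{g,n}} = 1 + \cO_n\left(\frac 1g\right).
  \end{equation*}
\end{thm}

Comparing both $V_{g-h,m}$ and $V_{g,n}$ with $V_{g-h,n+2h}$, we obtain, for fixed $h \geq 0$ and $m,n \geq 1$, as
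$g \to \infty$,
\begin{equation}
  \label{e:shift}
  V_{g-h,m} = \cO_{h,m,n}\left(g^{m-n-2h} \, V_{g,n}\right).
\end{equation}
We also need to know that splittings into two large pieces are negligible.

\begin{lem}
  \label{lem:bulk}
  For all $n \geq 1$ and $N \geq 0$, there is an integer $L = L(n,N)$ such that
  \begin{equation*}
    \sum_{\iota \,:\, g_1, g_2 \geq L} V_{g_1,n_1} V_{g_2,n_2} = \cO_{n,N}\left(\frac{V_{g,n}}{\jap{g}^{N+1}}\right).
  \end{equation*}
\end{lem}

\begin{proof}
  Theorem~\ref{thm:ratio} gives $V_{g,m}/V_{g-1,m} = (8\pi^2 g)^2 (1+\cO_m(1/g))$. Summing logarithms, we get
  $V_{g,m} = (8\pi^2)^{2g} (g!)^2 \, g^{\cO_m(1)}$ for $g \geq 2$. So there is a constant $\kappa = \kappa(n)$ such that,
  whenever $g_1, g_2 \geq L \geq 2$,
  \begin{equation*}
    \frac{V_{g_1,n_1} V_{g_2,n_2}}{V_{g,n}} \leq g^\kappa \binom{g}{g_1}^{-2} \leq g^\kappa \binom{g}{L}^{-2}
    = \cO_L(g^{\kappa-2L}).
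  \end{equation*}
  There are at most $2^n g$ splittings, so any $L \geq 2$ with $2L \geq \kappa+N+2$ works.
\end{proof}

\section{Proof of Theorem~\ref{thm:coeff}}
\label{s:coeff}

Three properties of $\cP_w$ can be read off from the generators \eqref{e:gen}.
\begin{itemize}
\item[(P1)] A function which agrees on $\{|\alpha|>w\}$ with a polynomial of total degree at most $w$ belongs to
  $\cP_w$.
\item[(P2)] The product of elements of $\cP_v$ and $\cP_w$ in disjoint sets of variables belongs to $\cP_{v+w}$.
\item[(P3)] Permuting the variables, or setting some of them to zero, preserves $\cP_w$. These operations do not
  increase $\|\cdot\|_p$, and hence do not increase $d_N$.
\end{itemize}

\subsection{The recursion with kernel $u_i-1$}

For a sequence $\phi : \N_0 \to \R$ of polynomial growth, extended by zero to $\Z$, and for $m \in \Z$, let
\begin{equation}
  \label{e:T}
  T\phi(m) := \sum_{l \geq 0} (u_{l-m}-1) \, \phi(l) = - \sum_{0 \leq l < m} \phi(l) - \sum_{i \geq 0} (1-u_i) \, \phi(m+i).
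\end{equation}
The last expression and \eqref{e:u} yield two facts.
\begin{itemize}
\item[(T1)] If $\phi(l)$ agrees for $l>b \geq 0$ with a polynomial of degree at most $d$, then $T\phi(m)$ agrees for
  $m>b$ with a polynomial of degree at most $d+1$. Indeed, on that range the two sums are polynomials of degrees at most
  $d+1$ and $d$.
\item[(T2)] If $\rho \geq 1$ and $|\phi(l)| \leq (\rho+l)^p$ for all $l \geq 0$, then
  $T\phi(m) = \cO_p((\rho+|m|)^{p+1})$. Indeed, the two sums are bounded by $|m|(\rho+|m|)^p$ and
  $(\rho+|m|)^p \sum_{i \geq 0} 4^{-i}(1+i)^p$.
\end{itemize}
Replacing $u$ by $u-1$ in \eqref{e:rec} leads to the operators
\begin{align*}
  A_j f(\alpha) & := 8 \, (2\alpha_j+1) \; T\big[l \mapsto f(l,\alpha_2, \ldots, \hat{\alpha}_j, \ldots, \alpha_n)\big]
                  (\alpha_1+\alpha_j-1) \qquad (2 \leq j \leq n), \\
  B f(\alpha) & := 16 \; T\Big[l \mapsto \sum_{l_1+l_2=l} f(l_1,l_2,\alpha_2, \ldots, \alpha_n)\Big](\alpha_1-2).
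\end{align*}
They send functions of $n-1$ and $n+1$ variables respectively to functions of $n$ variables.

\begin{lem}
  \label{lem:op}
  If $S$ is one of the operators $A_j$, $B$, then $S\cP_w \subseteq \cP_{w+2}$ and $\|Sf\|_{p+2} = \cO_p(\|f\|_p)$.
  Consequently, $d_{N+1}(Sf) = \cO_N(d_N(f))$.
\end{lem}

\begin{proof}
  For the norm bound, let $\|f\|_p \leq 1$ and $\rho := 1+|\alpha|$. The sequence to which $T$ is applied is bounded by
  $(\rho+l)^p$ for $A_j$, and by $(\rho+l)^{p+1}$ for $B$. The result is evaluated at a point $m$ with
  $|m| \leq 2\rho$. Since $2\alpha_j+1 \leq 2\rho$, (T2) gives $Sf(\alpha) = \cO_p(\rho^{p+2})$ in both cases.

  For the inclusion, let $f$ be a generator. It is a product of one-variable factors $\phi_i$, each equal to
  $l^{k_i}$ or to $\1{l=k_i}$. The operator $A_j$ acts only on $\phi_1$, and $B$ only on $\phi_1$ and $\phi_2$, so by
  (P2) we can ignore the other factors.
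  \begin{itemize}
  \item By (T1), the function $(2\alpha_j+1) \, T\phi_1(\alpha_1+\alpha_j-1)$ agrees for $\alpha_1+\alpha_j > k_1+1$ with a
    polynomial of total degree at most $k_1+2$. By (P1), it lies in $\cP_{k_1+2}$.
  \item Let $k := k_1+k_2$. For $l>k$, the convolution $\phi_1 * \phi_2(l)$ agrees with a polynomial of degree at most
    $k+1$: it is equal to $\sum_{s=0}^l s^{k_1}(l-s)^{k_2}$, $(l-k_2)^{k_1}$, $(l-k_1)^{k_2}$ or $0$, according to the
    types of the two factors. By (T1) and (P1), the function $T(\phi_1*\phi_2)(\alpha_1-2)$ lies in $\cP_{k+2}$.
  \end{itemize}
  Finally, if $q \in \cP_{2N-2}$, then $Sq \in \cP_{2N}$ and
  $d_{N+1}(Sf) \leq \|S(f-q)\|_{2N+2} = \cO_N(\|f-q\|_{2N})$.
\end{proof}

\begin{lem}
  \label{lem:step}
  If $2g-2+n \geq 2$, then
  \begin{equation*}
    d_{N+1}(c_{g,n}) = \cO_{n,N}\Big(d_N(c_{g,n-1}) + d_N(c_{g-1,n+1}) + \sum_\iota d_N(c_\iota)\Big),
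  \end{equation*}
  where the first term is absent if $n=1$.
\end{lem}

\begin{proof}
  Let $R := \sum_{j=2}^n A_j c_{g,n-1} + B G_{g,n}$. The difference $c_{g,n}-R$ is the right-hand side of \eqref{e:rec}
  with every $u_i$, $i \in \Z$, replaced by $1$. This is a finite sum which does not depend on $\alpha_1$. Using first
  the symmetry of $c_{g,n}$ and then this observation, we get
  \begin{align*}
    c_{g,n}(\alpha) - V_{g,n}
    & = \sum_{i=1}^n \big[c_{g,n}(\alpha_i, \alpha_{i+1}, \ldots, \alpha_n, \z{i-1})
      - c_{g,n}(0, \alpha_{i+1}, \ldots, \alpha_n, \z{i-1})\big] \\
    & = \sum_{i=1}^n \big[R(\alpha_i, \alpha_{i+1}, \ldots, \alpha_n, \z{i-1})
      - R(0, \alpha_{i+1}, \ldots, \alpha_n, \z{i-1})\big].
  \end{align*}
  Constants belong to $\cP_{2N}$, so (P3) gives $d_{N+1}(c_{g,n}) \leq 2n \, d_{N+1}(R)$. Now apply Lemma~\ref{lem:op}.
\end{proof}

\subsection{Induction on the order}

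\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
  The case $N=0$ is \eqref{e:sup}. Assume the theorem at all orders up to $N$, for every number of boundaries, and fix
  $n$. Since $d_{N+1}(c_{g,n}) \leq V_{g,n}$, we may suppose that $g$ is large in terms of $n$ and $N$. It suffices to
  show that each of the three terms in Lemma~\ref{lem:step} is $\cO_{n,N}(V_{g,n}/g^{N+1})$.

  For the first two terms, this follows from the induction hypothesis, because $V_{g,n-1}$ and $V_{g-1,n+1}$ are
  $\cO_n(V_{g,n}/g)$ by \eqref{e:shift}.

  For the third, let $L$ be as in Lemma~\ref{lem:bulk}. As $d_N(c_\iota) \leq V_{g_1,n_1}V_{g_2,n_2}$, that lemma takes
  care of the splittings with $g_1, g_2 \geq L$. There remain $\cO_{n,N}(1)$ splittings. Consider one of them, with
  $g_1<L$ by symmetry, and put $M := \max(N-\chi_1,0)$. The function $c_{g_1,n_1}$ is supported in
  $|\alpha| \leq 3g_1-3+n_1 \leq 2\chi_1$, so it lies in $\cP_{2\chi_1}$. By (P2), its product with any
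  $q \in \cP_{2M-2}$ in the remaining variables lies in $\cP_{2N-2}$ (if $M=0$, then $q=0$). Together with \eqref{e:sup}
  and $M \leq N$, this gives
  \begin{equation*}
    d_N(c_\iota) \leq V_{g_1,n_1} \, d_M(c_{g_2,n_2})
    = \cO_{n,N}\left(\frac{V_{g_2,n_2}}{g^M}\right)
    = \cO_{n,N}\left(\frac{V_{g,n}}{g^{M+\chi_1+1}}\right).
  \end{equation*}
  Here we used the induction hypothesis, and then \eqref{e:shift} with $n_2-n-2g_1 = -\chi_1-1$. Since
  $M+\chi_1 \geq N$, the induction is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{s:main}

\subsection{Interpolation}

\begin{lem}
  \label{lem:interp}
  Let $Q := \{0, \ldots, 4N+1\}^n$. There are functions $e_\beta \in \cP_{2N}$, for $\beta \in Q$, depending only on
  $n$, $N$ and $\beta$, such that for every bounded $f : \N_0^n \to \R$,
  \begin{equation*}
    \Big\| f - \sum_{\beta \in Q} f(\beta) \, e_\beta \Big\|_{2N+2} = \cO_{n,N}\big(d_{N+1}(f)\big).
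  \end{equation*}
\end{lem}

\begin{proof}
  As a function of any one of its variables, an element of $\cP_{2N}$ agrees with a polynomial of degree at most $2N$ on
  the integers greater than $2N$. If it vanishes on $Q$, it therefore vanishes everywhere, as one sees by freeing the
  variables one at a time. So the restriction map $\cP_{2N} \to \R^Q$ has a linear left inverse. In other words, there
  are $e_\beta \in \cP_{2N}$ such that $\Pi f := \sum_{\beta \in Q} f(\beta) e_\beta$ satisfies $\Pi q = q$ for all
  $q \in \cP_{2N}$. The set $Q$ is finite and $\|e_\beta\|_{2N+2} < \infty$, so $\Pi$ is bounded for
  $\|\cdot\|_{2N+2}$. The claim follows from the identity $f - \Pi f = (f-q) - \Pi(f-q)$.
\end{proof}

\subsection{From coefficients to volumes}

For $f : \N_0^n \to \R$ of polynomial growth, define
\begin{equation*}
  \cL f(\x) := \sum_{\alpha \in \N_0^n} f(\alpha) \prod_{i=1}^n \frac{(x_i/2)^{2\alpha_i}}{(2\alpha_i+1)!},
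\end{equation*}
so that $V_{g,n}(\x) = \cL c_{g,n}(\x)$.

\begin{lem}
  \label{lem:sum}
  \begin{enumerate}
  \item[(a)] If $q \in \cP_w$, then $\cL q$ has the form \eqref{e:form}, with polynomials which are even in each
    variable, of total degree at most $2w$, and of degree at most $w$ in $(x_i)_{i \in I_+ \cup I_-}$.
  \item[(b)] If $p \geq 1$, then $\cL f(\x) = \cO_{n,p}\big(\|f\|_p \, \jap{\x}^{p-1} e^{|\x|/2}\big)$ for all
    $\x \in \R_{\geq 0}^n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  First let $n=1$ and $y := x/2$. The polynomial $p_j(l) := \prod_{s=0}^{j-1}(2l+1-s)$ has degree $j$. Differentiating
  the series of $\sinh y$ term by term $j$ times gives
  \begin{equation}
    \label{e:pj}
    \cL p_j(x) =
    \begin{cases}
      y^j \sinhc y & \text{if $j$ is even,} \\
      y^{j-1} \cosh y & \text{if $j$ is odd.}
    \end{cases}
  \end{equation}
  Hence $\cL$ sends $l^k$ to a combination of $\cosh y$ and $\sinhc y$ whose coefficients are even polynomials of degree
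  at most $k$. It sends $\1{l=k}$ to a multiple of $x^{2k}$. For general $n$, taking products proves (a) for the
  generators, and thus for all of $\cP_w$.

  Expanding $(1+l)^p$ in $p_0, \ldots, p_p$ and using \eqref{e:pj}, we see that its image under $\cL$ is
  $\cO_p(\jap{x}^{p-1}e^{x/2})$. Then (b) follows from $(1+|\alpha|)^p \leq n^p \sum_{i=1}^n (1+\alpha_i)^p$, the factors
  in the other variables being $\sinhc(x_j/2) \leq e^{x_j/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  With the notation of Lemma~\ref{lem:interp}, set
  \begin{equation}
    \label{e:F}
    F_{g,n}^{(N)} := \sum_{\beta \in Q} \frac{c_{g,n}(\beta)}{V_{g,n}} \, \cL e_\beta.
  \end{equation}
  The functions $e_\beta \in \cP_{2N}$ do not depend on $g$. By Lemma~\ref{lem:sum}(a), $F_{g,n}^{(N)}$ therefore has the
  form \eqref{e:form}, with the stated degrees and coefficients. By Lemma~\ref{lem:interp} and Theorem~\ref{thm:coeff},
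  \begin{equation*}
    \Big\| \frac{c_{g,n}}{V_{g,n}} - \sum_{\beta \in Q} \frac{c_{g,n}(\beta)}{V_{g,n}} \, e_\beta \Big\|_{2N+2}
    = \cO_{n,N}\left(\frac{1}{\jap{g}^{N+1}}\right).
  \end{equation*}
  Lemma~\ref{lem:sum}(b) with $p=2N+2$ turns this into \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
  By \cite[Theorem 4.1]{MZ15}, for fixed $n$ and $\beta$, the ratio $c_{g,n}(\beta)/V_{g,n}$ is a polynomial of degree at
  most $N$ in $1/g$, up to an error $\cO_{n,N,\beta}(g^{-N-1})$. Insert these finitely many expansions in \eqref{e:F}.
  Lemma~\ref{lem:sum}(b) gives $\cL e_\beta(\x) = \cO_{n,N}(\jap{\x}^{2N+1}e^{|\x|/2})$, so we obtain the required
  estimate, with coefficients in $\cL\cP_{2N}$. At each fixed $\x$, the coefficients of an expansion in powers of $1/g$
  are unique. They are thus independent of $N$, and the choice $N=k$ shows that $f_n^{(k)} \in \cL\cP_{2k}$.
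  Lemma~\ref{lem:sum}(a) gives the stated form.
\end{proof}

\begin{thebibliography}{HMT25}

\bibitem[AM22]{AM22}
N. Anantharaman and L. Monk.
\newblock A high-genus asymptotic expansion of Weil--Petersson volume polynomials.
\newblock \emph{J. Math. Phys.} 63 (2022), 043502. arXiv:2011.14889.

\bibitem[Gui26]{Gui26}
M. Guillermit.
\newblock A refinement of the asymptotic expansion of Weil--Petersson volumes.
\newblock arXiv:2607.20341, 2026.

\bibitem[HMT25]{HMT25}
W. Hide, D. Macera and J. Thomas.
\newblock Spectral gap with polynomial rate for Weil--Petersson random surfaces.
\newblock arXiv:2508.14874, 2025.

\bibitem[Mir07]{Mir07}
M. Mirzakhani.
\newblock Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces.
\newblock \emph{Invent. Math.} 167 (2007), 179--222.

\bibitem[Mir13]{Mir13}
M. Mirzakhani.
\newblock Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus.
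\newblock \emph{J. Differential Geom.} 94 (2013), 267--300.

\bibitem[Mon26]{Mon26}
L. Monk.
\newblock Typical hyperbolic surfaces have an optimal spectral gap.
\newblock arXiv:2601.15157, 2026.

\bibitem[MP19]{MP19}
M. Mirzakhani and B. Petri.
\newblock Lengths of closed geodesics on random surfaces of large genus.
\newblock \emph{Comment. Math. Helv.} 94 (2019), 869--889.

\bibitem[MZ15]{MZ15}
M. Mirzakhani and P. Zograf.
\newblock Towards large genus asymptotics of intersection numbers on moduli spaces of curves.
\newblock \emph{Geom. Funct. Anal.} 25 (2015), 1258--1289. arXiv:1112.1151.

\end{thebibliography}

\end{document}
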